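\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}
\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily}\newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$\medskip}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
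\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Topological classification and structural stability\\ of flows of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Kuiper--Ladis classification of linear differential equations to linear vector fields on connected Lie groups. The stable and unstable dimensions and the Jordan form on the central subalgebra are topological invariants. On a given group, the flow is determined up to global topological conjugacy by these dimensions and its restriction to the central subgroup. We obtain a complete classification on simply connected solvable groups, a classification up to finitely many possibilities on semisimple groups, and an algebraic characterization of structural stability on every connected Lie group.
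\end{abstract}

\section{Introduction}

A linear control system on a Lie group is obtained by adding invariant vector fields, weighted by controls, to a drift whose flow consists of automorphisms \cite{AT}. By Jouan's equivalence theorem \cite{J}, these systems and their projections to homogeneous spaces model a large class of nonlinear systems. Much of their behavior is governed by the drift (see \cite{DS}). With this motivation, Ayala, Da Silva and Jouan \cite{ADJ} gave the drift a Jordan decomposition and studied its recurrent points. Here we take up two basic questions of the qualitative theory: when two drifts have the same dynamics, and which drifts keep their dynamics under perturbation.

Let $\XC$ be a {\it linear} vector field on a connected Lie group $G$, that is, the generator of a flow $\{\varphi_t\}_{t\in\R}\subset\Aut(G)$. Then $(d\varphi_t)_e=\rme^{t\DC}$ for a derivation $\DC$ of $\fg$. The signs of the real parts of its eigenvalues give a decomposition
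$$\fg=\fg^+\oplus\fg^0\oplus\fg^-$$
into the unstable, central and stable subalgebras. The {\it type} of $\XC$, or of any linear map $\DC$, consists of $\dim\fg^+$, $\dim\fg^-$ and the similarity class of $\DC|_{\fg^0}$. Two vector fields with flows $\varphi_t$ and $\psi_t$ are {\it conjugate} if $h\circ\varphi_t=\psi_t\circ h$ for some homeomorphism $h$ and all $t$.

Kuiper \cite{Ku} and Ladis \cite{La} proved that linear flows on $\R^n$ are conjugate exactly when they have the same type (see also \cite{BW}). The classification problem on Lie groups was taken up by Da Silva, Santana and Stelmastchuk \cite{DSS}. They solved it when $\fg^0=0$, a hypothesis that forces $G$ to be nilpotent. Conjugacy by group isomorphisms is treated in \cite{St}, and the related problems for projective flows and invariant vector fields in \cite{AK,KRS}. Our first result has no hypothesis on the group or on the spectrum. For $G=\R^n$ it is the Kuiper--Ladis theorem.

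\begin{theorem}\label{A}
Let $\XC$ and $\YC$ be linear vector fields on connected Lie groups.
\begin{enumerate}
\item If they are conjugate, they have the same type.
\item Assume that they are defined on the same group, have the same central subalgebra $\fg^0$ and have unstable subalgebras of equal dimension. If their derivations coincide on $\fg^0$, they are conjugate.
\end{enumerate}
\end{theorem}

The second item is a global counterpart of the local reduction principle of Shoshitaishvili \cite{Sh}. The difficulty is that the product of the stable, unstable and central subgroups is in general only an open subset of $G$, and the flow is not a product. Note that the unstable subalgebras need not be related. Thus, on a semisimple group, the flow $g\mapsto\exp(tH)g\exp(-tH)$ of a hyperbolic element $H$ depends topologically only on the centralizer of $H$, and not on the parabolic subgroup that $H$ defines.

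Next we measure how far the type is from a complete invariant.

\begin{theorem}\label{B}
Two linear vector fields on simply connected solvable Lie groups are conjugate if and only if they have the same type and their sets of fixed points are both connected or both disconnected.
\end{theorem}

\begin{theorem}\label{C}
On a connected semisimple Lie group, the linear vector fields of a given type form a set with finitely many connected components, and any two vector fields in one component are conjugate. The same holds on any connected Lie group for the types in which $\DC|_{\fg^0}$ is semisimple.
\end{theorem}

In these cases, therefore, the imaginary eigenvalues are the only continuous invariants. Finally, we call $\XC$ {\it structurally stable} if it is conjugate to every nearby linear vector field. Let $\ft$ be the Lie algebra of the toral component $T(G)$, the largest central torus of $G$.

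\begin{theorem}\label{D}
A linear vector field $\XC$ on a connected Lie group $G$ is structurally stable if and only if
\begin{enumerate}
\item $\DC$ has no nonzero imaginary eigenvalue;
\item for each $k\geq1$, the rank of $\DC^k$ is maximal among the linear vector fields on $G$;
\item for each $k\geq 1$, the subspace $\ft\cap\im\DC^k$ is unchanged by small perturbations of $\XC$.
\end{enumerate}
\end{theorem}

The last condition is void when $G$ is simply connected or semisimple.

Two questions remain open. We do not decide in general when different components in Theorem \ref{C} give the same conjugacy class. We also do not know whether each type contains finitely many classes on every group with trivial toral component. With a central torus this fails (Example \ref{torus}).

Section 2 collects the facts we need on linear flows and dynamical subgroups. Section 3 establishes the topological invariants, and Section 4 completes the proof of Theorem \ref{A}. Sections 5, 6 and 7 prove Theorems \ref{B}, \ref{C} and \ref{D}, respectively.

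\subsection*{Notations}
The linear vector fields on $G$ form the Lie algebra $\LC(G)$ of $\Aut(G)$, and we identify them with their derivations. The flows of $\XC,\YC$ are $\varphi_t,\psi_t$ and their derivations are $\DC,\FC$. An isotopy is a continuous path of homeomorphisms, with parameter $u\in[0,1]$. For standard facts on semisimple groups and parabolic subgroups we refer to \cite[Chapters VI and VII]{Kn}.

\section{Preliminaries}

\subsection{Dynamics on vector spaces}

\begin{remark}\label{expanding}
Suppose that all eigenvalues of $A$ have positive real part. The same holds for $A_u=(1-u)I+uA$, and the Lyapunov equation gives ellipsoids, continuous in $u$, that cross each nonzero orbit of $\rme^{tA_u}$ once. Map the unit sphere radially onto them and extend along orbits. This yields a conjugacy from $\rme^{t}I$ to $\rme^{tA}$ that is isotopic to the identity. Hence two expanding (or two contracting) linear flows of equal dimension admit a conjugacy isotopic to any prescribed linear isomorphism.
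\end{remark}

We need the necessity part of the Kuiper--Ladis theorem for invariant neighborhoods. The sets $W_k$ in the proof are a variant of the cores of \cite{BW}.

\begin{lemma}\label{linear}
If the restrictions of two linear flows to invariant open neighborhoods of the origins are conjugate by a homeomorphism preserving the origin, the flows have the same type.
\end{lemma}

\begin{proof}
For a linear map $A$ of $V=V^+\oplus V^0\oplus V^-$, $k\geq0$ and $t>0$, consider the subspaces $F_t=\ker(\rme^{tA}-I)$ and
$$W_k=\{x\in V;\;\exists\, x_n\to x\mbox{ with }\rme^{jnA}x_n\to0\mbox{ for }j=1,\ldots,k\}.$$
The conjugacy matches their intersections with the neighborhoods. By invariance of domain, $\dim W_1$ and $\dim(W_k\cap F_t)$ are the same for both flows. These dimensions can be computed after complexification, one Jordan block at a time.

In a block of size $s$ with eigenvalue $i\omega$, the orbits are
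$$t\mapsto\rme^{i\omega t}\bigl(P(t),P'(t),\ldots,P^{(s-1)}(t)\bigr),\qquad\deg P<s.$$
If $s>k$, the polynomials $P_n(t)=\prod_{j=1}^k(1-t/(jn))$ show that the eigenvector $(1,0,\ldots,0)$ lies in $W_k$. If $s\leq k$ it does not, because then $P(0)=\sum_{j=1}^k(-1)^{j+1}\binom kjP(jn)$. So $\dim(W_k\cap F_t)$ is the number of blocks of size greater than $k$ with eigenvalue in $(2\pi i/t)\Z$.

A generic $t$ gives this number for the eigenvalue $0$. Taking $t=2\pi/\omega$, with the positive frequencies $\omega$ of the two flows in decreasing order, gives it for each pair $\pm i\omega$. Thus the central parts are similar. Since $W_1=V^-\oplus(W_1\cap V^0)$, the stable dimensions agree, and then so do the unstable ones.
\end{proof}

\subsection{Linear vector fields}

Let $\VC$ be the open set of those $Y\in\fg$ for which all eigenvalues of $\ad(Y)$ have modulus less than $1$. It is invariant under automorphisms. The next fact is classical \cite{LT}.

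\begin{lemma}\label{exp}
If $G$ is simply connected, $\exp$ is a diffeomorphism from $\VC$ onto an invariant open set, and it conjugates $\rme^{t\DC}$ with $\varphi_t$.
\end{lemma}

\begin{proof}
On $\VC$ the exponential map is a local diffeomorphism. If $\exp Y=\exp Y'$ with $Y,Y'\in\VC$, taking principal logarithms of adjoints gives $\ad(Y)=\ad(Y')$. So $Y-Y'$ is central and $\exp(Y-Y')=e$. As $Z(G)_0$ is a vector group, $Y=Y'$.
\end{proof}

Let $\XC=\XC_{\EC}+\XC_{\HC}+\XC_{\NC}$ be the Jordan decomposition \cite{ADJ}. The {\it central subgroup} is $G^0=\fix(\varphi^{\HC}_t)$. It is invariant, has Lie algebra $\fg^0$, and may be disconnected.

Let $\fr$ be the radical of $\fg$, and set $\fr^\pm=\fr\cap\fg^\pm$ and $\fs=\fg/\fr$. Denote by $S$ the adjoint group of $\fs$ and by $\pi:G\to S$ the natural surjection. The derivation induced by $\DC$ on $\fs$ is $\ad(H+Z)$, where $\ad(H)$ is its hyperbolic part. Let $L$ be the centralizer of $H$ in $S$, with Lie algebra $\fl$, and put
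$$C=\pi^{-1}(L).$$

\begin{proposition}\label{structure}
With these notations:
\begin{enumerate}
\item The map $G^0\times\fr^+\times\fr^-\to C$, $(x,v,w)\mapsto x\exp v\exp w$, is a diffeomorphism that carries the product flow to $\varphi_t|_C$.
\item If $\FC$ vanishes on $\fg^0$, then $\YC$ vanishes on $G^0$. In particular, $G^0$ and $C$ depend only on $\fg^0$.
\item Suppose that $\fg^0$ is nilpotent. Then each component of $G^0$ contains a common zero of all $\YC\in\LC(G)$ with $[\FC,\DC_{\HC}]=0$. For these $\YC$, the space $\FC(\fg^0)$ lies in the nilradical of $\fg$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $G$ is simply connected. By \cite[Corollary 5.2]{Mo} there is a $\DC_{\HC}$-invariant Levi subalgebra, which we identify with $\fs$. Write $G=\widetilde S\ltimes R$ and let $\widetilde L$ be the centralizer of $H$ in $\widetilde S$. Let $R^0$ be the connected subgroup with Lie algebra $\fr\cap\fg^0$. Since $R$ is solvable, multiplication identifies it with $R^0\times\exp\fr^+\times\exp\fr^-$ \cite[Proposition 2.9]{DS}. Hence $G^0=\widetilde LR^0$ and $C=\widetilde LR$, which gives item 1.

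We claim that $\FC(\fl)=0$ implies $\YC|_{\widetilde L}=0$. In the group $G\rtimes_\psi\R$, the zeros of $\YC$ are the elements of $G$ whose adjoint action fixes the generator of $\R$. The complexified adjoint action of $\widetilde S$ factors through the simply connected complex group with Lie algebra $\fs_\C$. There the centralizer of $H$ is connected, has Lie algebra $\fl_\C$ and contains the image of $\widetilde L$. The claim follows, and with it the first assertion of item 2. For the second, apply the first to the hyperbolic parts of two vector fields with the same $\fg^0$.

If $\fg^0$ is nilpotent, $\fl$ is a Cartan subalgebra of $\fs$. Its elements act on $\fg^0$ both semisimply and nilpotently, hence trivially. By Whitehead's lemma, $\FC|_\fs=\ad(W)|_\fs$ for some $W\in\fg$. If $[\FC,\DC_\HC]=0$, we may replace $W$ by its component in $\fg^0$, so $\FC(\fl)=0$. Item 3 follows, because $\widetilde L$ meets every component of $G^0$ and derivations map $\fr$ into the nilradical.

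In general $G=\widetilde G/\Gamma$, with $\Gamma$ discrete and central. The points of $\Gamma$ are fixed by the lifted flow and lie in $\widetilde C$, so $\Gamma\subset\widetilde G^0$ by item 1. Therefore the hyperbolic flow and all three statements descend to $G$.
\end{proof}

\begin{lemma}\label{slice}
Every $\FC\in\LC(G)$ near $\DC$ is conjugate under $\Aut(G)$ to an element near $\DC$ that commutes with $\DC_\EC$ and $\DC_\HC$. If this element has the type of $\DC$, it has the same subalgebras $\fg^+,\fg^0,\fg^-$ and the same semisimple part on $\fg^0$.
\end{lemma}

\begin{proof}
Let $\LC_0$ be the generalized kernel of $\ad(\DC)$ on $\LC(G)$. Its elements commute with $\DC_\EC+\DC_\HC$, so they preserve the generalized eigenspaces of $\DC$. Since $\LC(G)=\LC_0+[\DC,\LC(G)]$, the conjugation map $\Aut(G)\times\LC_0\to\LC(G)$ is a submersion at $(\id,\DC)$. This proves the first assertion. The second follows from continuity of the eigenvalues on each generalized eigenspace, as the type prescribes the imaginary eigenvalues and their multiplicities.
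\end{proof}

\section{Topological invariants of linear vector fields}

Left translation by a fixed point commutes with a flow of automorphisms. We may therefore assume that a conjugacy $h$ satisfies $h(e)=e$. It then lifts to a conjugacy $\tilde h$ between the universal covers, with $\tilde h(e)=e$.

\begin{proposition}\label{type}
Conjugate linear vector fields have the same type.
\end{proposition}

\begin{proof}
By Lemma \ref{exp}, $\tilde h$ induces a conjugacy between $\rme^{t\DC}$ and $\rme^{t\FC}$ on invariant neighborhoods of the origins. Apply Lemma \ref{linear}.
\end{proof}

A central torus carries a further invariant. Since $T(G)$ is central in a maximal compact subgroup, $\ft=H_1(T(G),\R)$ is a subspace of $H_1(G,\R)$. Also $\DC(\ft)=0$, because the automorphism group of a torus is discrete.

\begin{proposition}\label{winding}
Let $h:G\to G$ conjugate $\XC$ to $\YC$, and assume that $\FC$ has no nonzero imaginary eigenvalue. Then $h_*(\ft\cap\im\DC^k)=\ft\cap\im\FC^k$ for all $k\geq1$.
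\end{proposition}

\begin{proof}
By Proposition \ref{type} the hypothesis is symmetric, so one inclusion suffices. Let $\DC^kY=k!\,W$ with $W\in\ft$. In $\widetilde G$, the points $x_n=\exp(Y/n^k)$ satisfy $\varphi_{sn}(x_n)\to\exp(s^kW)$ for all $s\in\R$. Writing $\tilde h(x_n)=\exp Y_n$ with $Y_n\to0$, we get
$$\exp(\rme^{sn\FC}Y_n)\to\gamma(s):=\tilde h(\exp s^kW).$$
Let $\mathcal I$ be the largest open interval around $0$ on which $\gamma(s)\in\exp\VC$. On $\mathcal I$ the vectors $\rme^{sn\FC}Y_n$ converge. Their stable and unstable components tend to zero, since they also converge at slightly smaller and larger $s$. Their central components are polynomials in $s$ of bounded degree. Thus $\gamma=\exp P$ on $\mathcal I$, where $P$ is a polynomial, $P(0)=0$, and the coefficient of $s^k$ lies in $\im\FC^k$.

The eigenvalues of $\ad(\rme^{sn\FC}Y_n)$ are those of $\ad(Y_n)$. So $\ad P(s)$ is nilpotent on $\mathcal I$, and hence for all $s$. In particular $P(\R)\subset\VC$, and continuity forces $\mathcal I=\R$.

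In $G$ the curve $\exp P(s)$ stays in the compact set $h(T(G))$. The polynomial $\rme^{\ad P(s)}$ is then constant, so $P(s)$ is central. Boundedness in $Z(G)_0$ gives $P(s)\in\ft$.

Let $f$ be a primitive on $\widetilde G$ of a closed $1$-form $\eta$ on $G$. As functions of $U\in\ft$, both $f(\tilde h(\exp U))-\langle[\eta],h_*U\rangle$ and $f(\exp U)-\langle[\eta],U\rangle$ descend to $T(G)$, so they are bounded. Therefore $P(s)-s^kh_*W$ is bounded in $H_1(G,\R)$, and $h_*W$ is the coefficient of $s^k$ in $P$.
\end{proof}

\begin{example}\label{torus}
On $\R\times\T^2$ let $\varphi_t(x,z)=(x,z+txv)$, with $0\neq v\in\R^2$. All these flows have the same type. The line $\R v$ is an invariant modulo $\mathrm{GL}(2,\Z)$, so they form uncountably many conjugacy classes. Here $\XC$ is nilpotent and every point is recurrent. The description of the recurrent set in \cite{ADJ}, which we do not use, therefore needs a restriction on $T(G)$.
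\end{example}

\section{Reduction to the central subgroup}

This section is devoted to the following result. By item 2 of Proposition \ref{structure}, it contains item 2 of Theorem \ref{A}.

\begin{theorem}\label{reduction}
Let $\XC,\YC\in\LC(G)$ have the same central subalgebra and unstable subalgebras of equal dimension. If their flows on $G^0$ are conjugate by a homeomorphism $f_0$ isotopic to the identity, then $\XC$ and $\YC$ are conjugate.
\end{theorem}

We will show that the flow can be rebuilt from its restriction to $C$ and a tube in a cross-section. Then we compare this tube with a model that does not involve the unstable subalgebra.

\subsection{Tubes}

Let $\fm$ be a Euclidean space, with unit sphere $\Sp$ and closed balls $\B_r$. Fix a smooth function $\beta:\fm\to[0,1]$ equal to $1$ on $\B_1$ and to $0$ outside $\B_{3/2}$. Given a manifold $B$, a {\it tube} in a manifold $\Sigma$ is an open topological embedding $j:B\times\fm\to\Sigma$ such that $j(B\times\B_2)$ is closed. We write $j\sim j'$ if there is a homeomorphism $h:\Sigma\to\Sigma'$ with $h\circ j=j'$ on $B\times\B_1$.

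\begin{lemma}\label{tubes}
Let $\Phi$ be a homeomorphism of $B\times\fm$ such that $j$ and $j\circ\Phi$ are tubes. Then $j\sim j\circ\Phi$ in each of the following cases:
\begin{enumerate}
\item $\Phi$ is isotopic to the identity through maps preserving the coordinate $z\in\fm$;
\item $\Phi(b,z)=(b,A(b)z)$, where $A:B\to\mathrm{GL}(\fm)$ is homotopic to the constant $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homeomorphism supported in $B\times\B_2$, transported by a tube, extends to $\Sigma$ by the identity. In case 1, use $(b,z)\mapsto\Phi_{\beta(z)}(b,z)$, where $\Phi_u$ is the isotopy.

For case 2, let $M_u(b)\in\mathrm{GL}(\fm)$ be piecewise smooth in $u$, with $M_0=I$ and $\|M_u\|\leq1$. The time-one map of $\dot z=\beta(z)\dot M_uM_u^{-1}z$ is supported in $\B_2$ and equals $M_1$ on $\B_1$. So composing any tube with $M_1$ does not change it on $B\times\B_1$, up to a homeomorphism of $\Sigma$. Choose a homotopy $A_u$ from $I$ to $A$, piecewise smooth in $u$, and a continuous $\varepsilon:B\to(0,1]$ with $\varepsilon\|A_u\|\leq1$. Apply the observation to $j$ with a path $I\to\varepsilon I\to\varepsilon A$, and to $j\circ\Phi$ with a path $I\to\varepsilon I$. The results coincide.
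\end{proof}

\subsection{The tube of a linear vector field}

Assume that $\fl\neq\fs$. We first fix data common to $\XC$ and $\YC$. Let $\fa$ be the space of hyperbolic elements in the center of $\fl$, so that $H\in\fa$. Choose a Cartan involution $\theta$ of $\fs$ equal to $-I$ on $\fa$. It determines an inner product and a maximal compact subgroup $K\subset S$. Let $\fm$ be the orthogonal complement of $\fk\cap\fl$ in $\fk$.

The Langlands decomposition $L=L_*\times\exp\fa$ gives a homomorphism $\alpha:C\to\fa$ with kernel $C_*=\pi^{-1}(L_*)$. It is constant along both flows. Lift $\fa$ to $\fg^0$ by means of a $\DC_\HC$-invariant Levi subalgebra. Each $c\in C$ is then uniquely $c=\exp(a)c_*$, with $a=\alpha(c)$ and $c_*\in C_*$.

The following constructions are made for $\XC$, and likewise for $\YC$. Let $\fn^\pm\subset\fs$ be the sums of the eigenspaces of $\ad(H)$ with positive and negative eigenvalues, and $N^\pm=\exp\fn^\pm$. We identify both $\fn^\pm$ with $\fm$ by the isometries $w\mapsto(w+\theta w)/\sqrt2$, which commute with $K\cap L$. Let $\Delta_\pm$ be the restriction of $\ad(H+Z)$ to $\fn^\pm$, and put $\chi(a)=\tr(\ad(a)|_{\fn^+})$ for $a\in\fa$.

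Conjugating $\XC$ by an element of the identity component of $G^0$ preserves the hypotheses of Theorem \ref{reduction}. In this way we can move the elliptic part of $Z$ into $\fk\cap\fl$. By the Jacobson--Morozov theorem, applied in its centralizer in $\fl$, we can also make the nilpotent part arbitrarily small. So we assume that $Z$ is as close to $\fk$ as needed. In particular, $\pm\Delta_\pm$ has positive definite symmetric part.

\medskip
{\bf A chart.} The relation $\Ad(n^\pm(w))H=H+w$ defines $L$-equivariant diffeomorphisms $n^\pm:\fn^\pm\to N^\pm$. Lift them continuously to $\exp\fg^\pm$ on $\Sp$, extend along orbits, and send $0$ to $e$. We obtain continuous maps $\sigma^\pm:\fm\to G$ with
$$\pi\circ\sigma^\pm=n^\pm,\qquad\varphi_t\circ\sigma^\pm=\sigma^\pm\circ\rme^{t\Delta_\pm}.$$
For $\delta>0$, the map
$$\kappa(y,c,z)=\sigma^-(y)\,\sigma^+(\delta z)\,c$$
is a homeomorphism from $\fm\times C\times\fm$ onto the open set $\Omega=\pi^{-1}(N^-N^+L)$. In this chart the flow is $(\rme^{t\Delta_-}y,\varphi_t(c),\rme^{t\Delta_+}z)$, and the closed subgroup $Q=\pi^{-1}(N^+L)$ is $\{y=0\}$.

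\medskip
{\bf A cross-section.} Let $m=\dim\fm$, and let $v_0$ be a unit vector of the line $\bigwedge^m\fn^+\subset\bigwedge^m\fs$. The stabilizer of this line is $N^+L$. The group $N^+$ fixes $v_0$, the group $L_*$ fixes it up to sign, and $\exp(a)v_0=\rme^{\chi(a)}v_0$. The space $v_0^\perp$ is $L$-invariant, and the eigenvalues of $H$ on it are smaller than $\chi(H)$.

Let $v(g)$ be the component of $\pi(g)v_0$ in $v_0^\perp$. Then $v(g)=0$ exactly on $Q$, and
$$v(\varphi_t(g))=\rme^{-t\chi(H)}\exp(t(H+Z))\,v(g).$$
Since $Z$ is close to $\fk$, the function $|v|$ decreases strictly from $\infty$ to $0$ along each orbit outside $Q$. Hence $\Sigma=\{|v|=1\}$ is a global cross-section: the flow identifies $\R\times\Sigma$ with $G\setminus Q$.

For $\omega\in\Sp$, the orbit of $\kappa(\omega,c,z)$ meets $\Sigma$ at the time $\tau$ given by
$$\bigl|v(\sigma^-(\rme^{\tau\Delta_-}\omega))\bigr|=\rme^{-\chi(\alpha(c))}.$$
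Thus $\tau$ depends only on $\omega$ and $\chi(\alpha(c))$, and it is an increasing homeomorphism of $\R$ in the latter variable. With $B=\Sp\times C$, define
$$j_\XC:B\times\fm\to\Sigma,\qquad j_\XC(\omega,c,z)=\varphi_\tau(\kappa(\omega,c,z)).$$

\begin{lemma}
For small $\delta$, the map $j_\XC$ is a tube.
\end{lemma}

\begin{proof}
It is a homeomorphism onto the open set $\Sigma\cap\Omega$. Suppose that $g_i=j_\XC(\omega_i,c_i,z_i)\to g\in\Sigma$ with $|z_i|\leq2$, and let $\tau_i$ be the corresponding times.

If $\tau_i\to+\infty$ along a subsequence, the images of $g_i$ in $S/N^+L$ tend to the base point. Then $g\in Q$, which is impossible. Next,
$$\Ad(\pi(g_i))H=\rme^{\tau_i\ad(H+Z)}\Ad(n^-(\omega_i))(H+\delta z_i).$$
The $\fn^-$-component of $\Ad(n^-(\omega_i))(H+\delta z_i)$ is $\omega_i+O(\delta)$, which has norm at least $1/2$ for small $\delta$. Since the left side converges, $\tau_i\to-\infty$ is also impossible. So $(\tau_i)$ is bounded. As $C$ is closed, a subsequence of $(\omega_i,c_i,z_i)$ converges, and $g\in j_\XC(B\times\B_2)$.
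\end{proof}

For a homeomorphism $f$ of $C$ we write $\hat f(\omega,c,z)=(\omega,f(c),z)$.

\begin{proposition}\label{gluing}
If $f$ conjugates $\varphi_t|_C$ to $\psi_t|_C$ and $j_\XC\sim j_\YC\circ\hat f$, then $\XC$ and $\YC$ are conjugate.
\end{proposition}

\begin{proof}
Let $h^\pm:\fm\to\fm$ be the conjugacies between the flows $\rme^{t\Delta_\pm}$ of $\XC$ and of $\YC$ that fix $\Sp$ pointwise. They preserve $\B_1$. The map
$$h_1=\kappa_\YC\circ(h^-\times f\times h^+)\circ\kappa_\XC^{-1}$$
is a conjugacy $\Omega_\XC\to\Omega_\YC$ that carries $Q_\XC$ onto $Q_\YC$.

The restriction $h^+|_{\B_1}$ extends by the identity. So the hypothesis gives a homeomorphism $h:\Sigma_\XC\to\Sigma_\YC$ with
$$h(j_\XC(\omega,c,z))=j_\YC(\omega,f(c),h^+(z)),\qquad|z|\leq1.$$
On the closed set $\Theta=j_\XC(B\times\B_1)$ we thus have $h_1(x)=\psi_{\eta(x)}(h(x))$, where $\eta=\tau_\XC-\tau_\YC$ is continuous. Extend $\eta$ to $\Sigma_\XC$ by Tietze's theorem, and set
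$$h_2(\varphi_t(x))=\psi_{t+\eta(x)}(h(x)),\qquad x\in\Sigma_\XC,\;t\in\R.$$
This is a conjugacy $G\setminus Q_\XC\to G\setminus Q_\YC$, and it agrees with $h_1$ on the orbits through $\Theta$.

A point with coordinates $0<|y|<1$ and $|z|<1$ reaches $|y|=1$ in negative time, still with $|z|<1$. So the orbits through $\Theta$, together with $Q_\XC$, form a neighborhood of $Q_\XC$. The same holds for $h(\Theta)$ and $Q_\YC$. Therefore $h_2$, extended by $h_1$ on $Q_\XC$, is continuous with continuous inverse.
\end{proof}

\subsection{A model for the tube}

Let $F=K/(K\cap L)$, with base point $o$, and let $E=K\times_{K\cap L}\fm$ be its tangent bundle. Let $E'$ be the restriction of $E$ to $F\setminus\{o\}$. The set $\PC=\pi^{-1}(K)C_*$ is a principal $C_*$-bundle over $F$, and we denote its pullbacks by $\PC_E$ and $\PC_{E'}$. These objects are the same for $\XC$ and $\YC$.

Call $(\iota,s,\rho,\lambda)$ a {\it frame} if these maps are smooth and
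\begin{itemize}
\item $\iota:\fm\to F$ is an open embedding with $\iota(0)=o$ and $\det(d\iota)_0>0$;
\item $s(y)\in E_{\iota(y)}$ satisfies $|s(y)|=|y|$, and its vertical derivative at $0$ is $I$;
\item $\rho_y:\fm\to E_{\iota(y)}$ is a linear isometry, with $\rho_0=I$;
\item $\lambda(y)\in\PC_{\iota(y)}$, with $\lambda(0)=e$.
\end{itemize}
A frame defines an open embedding
$$J:(\fm\setminus\{0\})\times C_*\times\fm\to\PC_{E'},\qquad J(y,c_*,z)=\bigl(s(y)+\rho_yz,\;\lambda(y)c_*\bigr).$$

\begin{lemma}\label{frames}
The image under $J$ of each set $\{|z|\leq r\}$ is closed. The embeddings defined by any two frames agree on $\{|z|\leq1\}$ up to a homeomorphism of $\PC_{E'}$.
\end{lemma}

\begin{proof}
If a sequence in that image converges, the points $y$ stay bounded, because $|s(y)|=|y|$. They stay away from $0$, because the limit lies over $F\setminus\{o\}$. The first assertion follows. The same argument applies to the track of a path of frames.

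Any two frames can be joined by smooth paths of two kinds.
\begin{enumerate}
\item Write $s(y)=\rho_y\bar s(y)$ and replace $\bar s(y)$ by $\bar s(uy)/u$. At $u=0$ we obtain a frame with $s(y)=\rho_yy$.
\item Vary $\iota,\rho,\lambda$, keeping $s(y)=\rho_yy$. Two embeddings $\iota$ are joined by a path, by uniqueness of tubular neighborhoods of a point \cite[Chapter 4]{Hi}, and $\rho,\lambda$ can be chosen along it. For fixed $\iota$, two choices of $(\rho,\lambda)$ differ by a map $\gamma:\fm\to\mathrm O(\fm)\times C_*$ that is trivial at $0$, and $\gamma(uy)$ contracts it.
\end{enumerate}
Along such a path $J_u$, take the vector field $\beta(z)\,\partial_uJ_u$ on the image of $J_u$ and extend it by zero. By the closedness just proved, this is a smooth time-dependent vector field on $\PC_{E'}$. It is $C_*$-invariant, so it is complete if its projection to $E'$ is.

For a path of the first kind, the projection is tangent to the fibers of $E'$ and has compact support in each. For a path of the second kind, it preserves the fiber norm $|y+z|$. Moreover, it moves a base point $x=\iota_u(y)$ near $o$ with speed $O(|y|)=O(\mathrm{dist}(x,o))$. In both cases trajectories remain in compact subsets of $E'$, so the field is complete. Its time-one map carries $J_0$ to $J_1$ on $\{|z|\leq1\}$.
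\end{proof}

Let $d=\dim\fa$. A frame and a linear isomorphism $\ell=(\ell_1,\ell_2):\fa\to\R\times\R^{d-1}$ define a tube in $\PC_{E'}\times\R^{d-1}$ by
$$j_\ell(\omega,\exp(a)c_*,z)=\bigl(J(\rme^{-\ell_1(a)}\omega,c_*,z),\;\ell_2(a)\bigr).$$
By Lemma \ref{frames}, its equivalence class does not depend on the frame.

\begin{proposition}\label{model}
If $\ell_1=\chi$, then $j_\XC\sim j_\ell$.
\end{proposition}

\begin{proof}
The map $k\,n^+(z)\exp(a)L_*\mapsto([k,z],a)$ identifies $G/C_*=S/L_*$ with $E\times\fa$. The principal bundle $G\to E\times\fa$ restricts to $\PC$ over $F\times\{0\}$. By homotopy invariance it is isomorphic to $\PC_E\times\fa$, by an isomorphism that is the identity on $\PC$.

In these coordinates $|v|$ is $\rme^{\chi(a)}$ times a function on $F$ that vanishes only at $o$. So $(p,a)\mapsto(p,\ell_2(a))$ identifies $\Sigma$ with $\PC_{E'}\times\R^{d-1}$.

We use the familiar identification of $E=S/L$ with the adjoint orbit of $H$ (compare \cite{GGS}), given by $[k,z]\mapsto\Ad(k)(H+z)$. This vector has squared norm $|H|^2+|z|^2$. For $y\in\fn^-$, let $s(y)\in E$ correspond to $H+y$, and let $\iota(y)$ be its base point. Then $|s(y)|=|y|$, and $\iota$ parametrizes the open Bruhat cell. If $w=-\ad(H)^{-1}y\in\fn^-$, then
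$$y=[w+\theta w,H]+\theta y.$$
Under our identifications, this says that $(d\iota)_0$ is positive definite and that the vertical derivative of $s$ is $I$. Complete $(\iota,s)$ to a frame and use it to define $J$ and $j_\ell$.

For $c=\exp(a)c_*$, put $y=\rme^{\tau\Delta_-}\omega$ and $z'=\delta\rme^{\tau\Delta_+}z$. Then
$$j_\XC(\omega,c,z)=\sigma^-(y)\,\sigma^+(z')\,\varphi_\tau(\exp a)\,\varphi_\tau(c_*).$$
The image of this point in the adjoint orbit is $H+y+\Ad(n^-(y))z'$. In $E$ it therefore has the form $s(y)+\rho_yA_1(y)z'$, with $A_1:\fm\to\mathrm{GL}(\fm)$ continuous and $A_1(0)=I$. Its $\fa$-coordinate is $a+a_1(y)$, where $a_1(y)$ is the $\fa$-coordinate of $n^-(y)$. Consequently
$$j_\XC(\omega,c,z)=\Bigl(J\bigl(y,\;\gamma\,\varphi_\tau(c_*),\;A_1(y)z'\bigr),\;\ell_2(a+a_1(y))\Bigr).$$
Here $\lambda(y)\gamma$ is the $\PC$-coordinate of $\sigma^-(y)\sigma^+(z')\varphi_\tau(\exp a)$. Thus $\gamma=\gamma(y,z',a,\tau)\in C_*$ is defined and continuous on the whole vector space $\fm\times\fm\times\fa\times\R$, and $\gamma(0)=e$.

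It follows that $j_\XC=j_\ell\circ\Phi_3\circ\Phi_2\circ\Phi_1$, with the following maps.
\begin{itemize}
\item $\Phi_1$ replaces $z$ by $\delta A_1(y)\rme^{\tau\Delta_+}z$. Scaling $(y,\tau)$ to $0$ and $\delta$ to $1$ deforms this matrix to $I$.
\item $\Phi_2$ replaces $c_*$ by $\gamma\,\varphi_\tau(c_*)$. Scaling $(y,z',a,\tau)$ to $0$ in this expression gives an isotopy to the identity.
\item $\Phi_3$ acts on $\Sp\times\fa$ and compares the two homeomorphisms onto $(\fm\setminus\{0\})\times\R^{d-1}$ given by
$$\bigl(\rme^{\tau\Delta_-}\omega,\;\ell_2(a+a_1(y))\bigr)\qquad\mbox{and}\qquad\bigl(\rme^{-\chi(a)}\omega,\;\ell_2(a)\bigr).$$
Deform linearly $a_1$ to $0$, then $\tau$ to $\chi(a)$, then $\Delta_-$ to $-I$. Throughout, the time is an increasing homeomorphism in $\chi(a)$ and the operator has negative definite symmetric part. So this is an isotopy.
\end{itemize}
The map $\Phi_3\circ\Phi_2$ and its isotopy preserve $z$. Hence $j_\ell\circ\Phi_3\circ\Phi_2$ is a tube, and the two items of Lemma \ref{tubes} give $j_\ell\sim j_\ell\circ\Phi_3\circ\Phi_2\sim j_\XC$.
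\end{proof}

\medskip
{\bf Proof of Theorem \ref{reduction}:}
For both vector fields $\dim\fn^\pm=(\dim\fs-\dim\fl)/2$. Hence $\dim\fr^\pm_\XC=\dim\fr^\pm_\YC$. Choose conjugacies $f_\pm:\fr^\pm_\XC\to\fr^\pm_\YC$ as in Remark \ref{expanding}. By Proposition \ref{structure},
\begin{equation}\label{f}
f(x\exp v\exp w)=f_0(x)\exp f_+(v)\exp f_-(w)
\end{equation}
conjugates the flows on $C$. If $\fl=\fs$, then $C=G$ and we are done.

Otherwise choose $\ell_\XC$ and $\ell_\YC$ as in Proposition \ref{model}. Put $M=\ell_\YC^{-1}\ell_\XC$ and $f_M(\exp(a)c_*)=\exp(Ma)c_*$. Then
$$j_\XC\sim j_{\ell_\XC}=j_{\ell_\YC}\circ\hat f_M\sim j_\YC\circ\hat f_M.$$
By Lemma \ref{tubes} and Proposition \ref{gluing}, it suffices to find a conjugacy on $C$ that is isotopic to $f_M$.

\medskip
{\bf Case 1:} $W:=\fr_\XC^+\oplus\fr_\XC^-\neq0$.

The map (\ref{f}) is isotopic to the one in which $f_0=\id$ and $f_\pm$ are linear isomorphisms of our choice. The latter is a diffeomorphism that fixes $G^0$ and commutes with left translations by $G^0$. In the coordinates $C=G^0\times W$ it reads $(x,w)\mapsto(x\gamma(w),g(w))$, with $\gamma(0)=e$ and $g(0)=0$. The isotopy $(x\gamma(uw),g(uw)/u)$ joins it to $\id\times(dg)_0$.

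Choose $f_\pm$ so that $\det(dg)_0$ and $\det M$ have the same sign. In the coordinates $C=\fa\times(G^0\cap C_*)\times W$, both $\id\times(dg)_0$ and $f_M$ are given by linear maps of $\fa\times W$. Their determinants have the same sign, so they are isotopic.

\medskip
{\bf Case 2:} $\fr\subset\fg^0$.

Now $C=G^0$ and $\fg^\pm=\fn^\pm$. The subalgebra generated by $\fg^+$ and $\fg^-$ is the sum of the simple ideals of $\fs$ in which $H$ has a nonzero component. It contains $\fa$, and $\DC$ preserves it and acts on it as $\ad(H+Z)$. Hence $\DC(\fa)=0$, and $f_M$ commutes with $\varphi_t$. So $f_0\circ f_M$ is the required conjugacy.\hspace*{\fill}$\Box$

\section{Solvable groups}

For solvable groups we can also classify the central flows. We will view them as families of translation flows that degenerate over a discrete set.

Let $\DC$ be a linear map of an oriented vector space $V$. Let $p:V\to B$ be a linear surjection vanishing on $\ker\DC+\im\DC$, and let $\Lambda\subset B$ be a discrete subgroup. A flow on an oriented manifold $M$ is {\it modelled on} $(V,p,\Lambda)$ if there is a continuous map $q:M\to B$, constant on orbits, with the following properties.
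\begin{itemize}
\item[(F1)] For each $\lambda\in\Lambda$ there are a neighborhood $U$ of $0$ and an orientation preserving conjugacy $p^{-1}(U)\to q^{-1}(\lambda+U)$ covering the translation by $\lambda$.
\item[(F2)] Each point of $B\setminus\Lambda$ has a neighborhood $U$ such that the flow on $q^{-1}(U)$ is conjugate, over $U$, to translation along the last factor of $U\times\R^n\times\R$.
\end{itemize}

\begin{proposition}\label{modelled}
If $G$ is simply connected and solvable, then $\varphi_t$ is modelled on some $(\fg,p,\Lambda)$, and $\rme^{t\DC}$ is modelled on $(\fg,p,0)$. Moreover, $\Lambda=0$ if and only if $\fix(\varphi_t)$ is connected.
\end{proposition}

\begin{proof}
Let $\fn$ be a nilpotent ideal containing $[\fg,\fg]+\DC\fg$, for instance the nilradical. Let $\fn=\fn_1\supset\fn_2\supset\cdots$ be its lower central series and $N=\exp\fn$. The projection $q:G\to A=G/N$ onto a vector group is constant on orbits. Write $\bar Y$ for the image of $Y\in\fg$ in $A$.

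By Lie's theorem, the eigenvalues of $\ad(Y)$ depend only on $\bar Y$. So $\{\bar Y\in U\}\subset\VC$ for a small ball $U$ about $0$. For such $Y$ and $\zeta\in\fn_j$,
$$\exp(Y+\zeta)\equiv\exp(Y)\exp\Bigl(\frac{1-\rme^{-\ad Y}}{\ad Y}\,\zeta\Bigr)\pmod{\exp\fn_{j+1}}.$$
By induction on $j$, it follows that $\exp(Y+\fn)=\exp(Y)N$. Hence, for every $x\in G$, the map $Y\mapsto x\exp Y$ is a chart from $\{\bar Y\in U\}$ onto $q^{-1}(q(x)+U)$. It preserves the left-invariant orientation. Let $\zeta\in\fn$ be the left translate of $\XC(x)$ to the identity. In this chart the flow is
\begin{equation}\label{chart}
\dot Y=\DC Y+\frac{\ad Y}{\rme^{\ad Y}-1}\,\zeta.
\end{equation}
In particular, it is linear when $x$ is fixed.

Consider now a fiber of $q$ without fixed points. Choose $x$ in it such that $\zeta\in\fn_j$ with $j$ as large as possible. Then $\zeta\notin\DC\fn+\fn_{j+1}$. Indeed, if $\zeta\equiv\DC W$ with $W\in\fn$, the right side of (\ref{chart}) at $Y=-W$ would lie in $\fn_{j+1}$, contradicting maximality.

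Take a linear form $\mu$ on $\fg$ that vanishes on $\DC\fn+\fn_{j+1}$ and has $\mu(\zeta)=1$. By (\ref{chart}), $\mu(\dot Y)$ depends only on $\bar Y$ and equals $1$ at $\bar Y=0$. So on each nearby fiber $\mu(Y)$ increases with constant positive speed. The cross-section $\{\mu=0\}$ gives a trivialization as in (F2).

It follows that the subgroup $A_1=q(\fix(\varphi_t))$ is closed. Write $A=A_0\oplus B$ and $A_1=A_0\oplus\Lambda$, where $A_0$ is a subspace and $\Lambda\subset B$ is discrete. The group $\fix(\varphi_t)\cap N=\exp(\fn\cap\ker\DC)$ is connected, so $\fix(\varphi_t)$ is connected exactly when $\Lambda=0$.

Lift a basis of $A_0$ to $\ker\DC$. The product of the corresponding one-parameter groups is a section $A_0\to\fix(\varphi_t)$. Left multiplication by this section identifies $G$ with $A_0\times q^{-1}(B)$, with the trivial flow on $A_0$. The linear flow on $\fg$ splits in the same way. Let $p(Y)$ be the $B$-component of $\bar Y$. Restricting the charts above to $B$ gives (F1) and (F2). For $\rme^{t\DC}$, repeat the argument for the vector group $\fg$ with $\fn=\ker p$.
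\end{proof}

\begin{proposition}\label{unique}
Two flows modelled on $(V,p,0)$ are conjugate. Flows modelled on $(V,p,\Lambda)$ and $(V,p',\Lambda')$ are conjugate whenever $\Lambda\neq0$ and $\Lambda'\neq0$.
\end{proposition}

\begin{proof}
{\bf Step 1:} The flows have the same model, and $\Lambda=0$ or $\Lambda=\Z v$.

Over $B\setminus\Lambda$, consider the orientation preserving conjugacies between corresponding fibers. By (F1) we are given such conjugacies over small disjoint closed balls centered at the points of $\Lambda$. Each component of $B\setminus\Lambda$ meets one of these balls. So, by (F2), the conjugacies form a locally trivial bundle whose fiber is the group of maps
$$(x,t)\mapsto(g(x),t+\eta(x)),\qquad g\in\mathrm{Homeo}^+(\R^n),\quad\eta\in C^0(\R^n,\R).$$
This group is path connected, because $\mathrm{Homeo}^+(\R^n)$ is \cite{Ki,Qu}. Our section therefore extends over the segments joining consecutive balls. The complement of the open balls deformation retracts onto the union of their boundary spheres and these segments. So the section extends everywhere, giving a conjugacy over $B$. The same argument works over any convex open subset of $B$ containing exactly one point of $\Lambda$.

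\medskip
{\bf Step 2:} $p=p'$.

If $\Lambda\neq0$ and $v\neq0$, some homeomorphism of $B$ maps $\Lambda$ onto $\Z v$ and is a translation near each point of $\Lambda$. This is clear if $\dim B=1$. If $\dim B\geq2$, choose a center from which the points of $\Lambda$ have distinct positive distances. Rotating and rescaling the spheres about it moves $\Lambda$ smoothly to the integer points of a ray. Do the same for $\Z v$, and straighten the resulting diffeomorphism near each point.

Composing $q$ with this homeomorphism reduces us to Step 1.

\medskip
{\bf Step 3:} The general case.

Let $p_1:V\to B_1=V/(\ker\DC+\im\DC)$ be the quotient map, and write $p=r\circ p_1$ and $p'=r'\circ p_1$. If $\dim B_1=1$, then $r$ and $r'$ are isomorphisms and Step 2 applies. Otherwise choose $v\in B_1$ with $r(v)\neq0$ and $r'(v)\neq0$, and a linear form $\mu$ with $\mu(v)=1$.

Define $g:B_1\to B_1$ by $g(b)=b-kv$ on each slab $|\mu(b)-k|\leq1/4$, $k\in\Z$. Hyperplanes are contractible and $B_1\setminus\{0\}$ is connected, so $g$ extends continuously, without zeros, between the slabs. The pullback
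$$M=\{(b,x)\in B_1\times V;\;g(b)=p_1(x)\},$$
with the flow $(b,\rme^{t\DC}x)$, is modelled on $(V,p_1,\Z v)$.

We claim that $(b,x)\mapsto r(b)$ makes it modelled on $(V,p,\Z r(v))$ as well. Let $U\subset B$ be a small ball. If $r^{-1}(U)$ misses $\Z v$, then over this contractible set $M$ is a trivial bundle of translation flows, which gives (F2). If $r^{-1}(U)$ contains one point of $\Z v$, the last remark of Step 1 gives (F1). The same holds for $r'$. By Step 2, both given flows are conjugate to $M$.
\end{proof}

\medskip
{\bf Proof of Theorem \ref{B}:}
The conditions are necessary by Proposition \ref{type}. For the converse, note that $G=C$. By Proposition \ref{structure} and Remark \ref{expanding}, it suffices to compare the flows on the central subgroups. These subgroups are connected and simply connected, and they contain the fixed points.

The restricted derivations are similar, so we may identify both central subalgebras with one space $(V,\DC)$. By Propositions \ref{modelled} and \ref{unique}, if the fixed sets are connected, both flows are conjugate to $\rme^{t\DC}$. If the fixed sets are disconnected, the flows are conjugate to each other.\hspace*{\fill}$\Box$

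\begin{corollary}
A flow of automorphisms of a simply connected solvable Lie group is conjugate to a linear flow on a vector space if and only if its set of fixed points is connected.
\end{corollary}

\begin{example}
On the universal cover $\R\ltimes\C$ of the group of plane motions, consider $\varphi_t(s,w)=(s,w+t(\rme^{is}-1))$. Its fixed set is $2\pi\Z\times\C$. This flow and its linearization represent the two conjugacy classes of their type on simply connected solvable groups.
\end{example}

\section{Semisimple groups}

We now combine the reduction theorem with the local rigidity of adjoint orbits.

\medskip
{\bf Proof of Theorem \ref{C}:}
The vector fields of a given type form a semialgebraic subset of $\LC(G)$, which has finitely many connected components. It suffices to show that conjugacy classes are open in this subset. Let $\FC$ be near $\DC$ and of the same type. By Lemma \ref{slice}, we may assume that they have the same subalgebras $\fg^\pm,\fg^0$ and the same semisimple part on $\fg^0$. If $\DC|_{\fg^0}$ is semisimple, they agree on $\fg^0$ and Theorem \ref{A} applies.

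Let $\fg$ be semisimple. Then $\fg^0=\fl$ is reductive, and $\DC|_\fl$ and $\FC|_\fl$ are nearby similar elements of $\ad(\fl)\subset\mathfrak{gl}(\fl)$. We use Richardson's argument \cite{Ri}. The semisimple algebra $\ad(\fl)$ has an invariant complement in $\mathfrak{gl}(\fl)$, so
$$[\mathfrak{gl}(\fl),\DC|_\fl]\cap\ad(\fl)=[\ad(\fl),\DC|_\fl].$$
Thus the tangent space of the similarity class of $\DC|_\fl$ meets $\ad(\fl)$ exactly in the tangent space of its orbit under inner automorphisms of $\fl$. The similarity class is an embedded submanifold. Hence this orbit is open in the intersection of the class with $\ad(\fl)$. After conjugating $\FC$ by an element of $G^0$, we therefore have $\FC|_\fl=\DC|_\fl$, and Theorem \ref{A} applies again.\hspace*{\fill}$\Box$

\begin{example}
On $\mathrm{SL}(n,\R)$ consider $\dot g=Ag-gA$. Assume that the eigenvalues of $A$ are simple and that only conjugate pairs share a real part. This condition is open and dense. Let $b_1,\ldots,b_k$ be the positive imaginary parts. Two such equations are conjugate if and only if they have the same multiset $\{b_1,\ldots,b_k\}$.

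Indeed, the nonzero imaginary eigenvalues of $\DC$ are the numbers $\pm2ib_j$. Conversely, if the multisets agree, the derivations agree on $\fg^0$ once both matrices are in real normal form with matching blocks.
\end{example}

\begin{example}
On $\mathrm{SL}(n,\C)$ let $A$ be real diagonal, with eigenvalue multiplicities $n_1,\ldots,n_r$. By Theorem \ref{A}, the conjugacy class depends only on this partition of $n$, and not on the order of the eigenvalues.

Conversely, for $k\geq2$ the rational cohomology of the fixed set has $\#\{i;\,n_i\geq k\}$ exterior generators of degree $2k-1$. So the classes correspond exactly to the partitions of $n$. The partitions $(4,1,1)$ and $(3,3)$ give the same type, so the finite ambiguity in Theorem \ref{C} does occur.
\end{example}

\section{Structural stability}

In this last section $G$ is again an arbitrary connected Lie group.

\medskip
{\bf Proof of Theorem \ref{D}:}
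Let $\XC$ be structurally stable. By Proposition \ref{type}, the type is constant near $\XC$. Comparing $\XC$ with $(1+\varepsilon)\XC$ gives condition 1. The rank of $\FC^k$ is constant on an open set, hence maximal there, which is condition 2.

In particular, $\im\FC^k$ depends continuously on $\FC$ near $\DC$. By Proposition \ref{winding}, $\ft\cap\im\FC^k$ has constant dimension, so it is continuous too. It takes only countably many values, since $H_1(G,\Z)$ is finitely generated. It is therefore locally constant, which is condition 3.

Assume conversely the three conditions. By the first two, the type is constant near $\XC$. For small $Y\in\fg^0$, the derivation $\DC+\ad(Y)$ is then nilpotent on $\fg^0$. Nilpotency is a polynomial condition, so this holds for all $Y\in\fg^0$. Replacing $Y$ by $sY$ and letting $s\to\infty$, we see that $\ad(Y)$ is nilpotent on $\fg^0$. By Engel's theorem, $\fg^0$ is nilpotent.

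The exponential map thus identifies the identity component of $G^0$ with $\fg^0/\Gamma$. Here $\Gamma$ is a lattice in the Lie algebra $\ft_0\supset\ft$ of its maximal torus.

Let $\FC$ be near $\DC$. By Lemma \ref{slice}, we may assume that it commutes with $\DC_\HC$ and has the same $\fg^\pm,\fg^0$. Both derivations vanish on $\ft_0$. The elements of $\ft_0$ are $\ad$-semisimple on $\fg$, while those of $\FC(\fg^0)$ are $\ad$-nilpotent by item 3 of Proposition \ref{structure}. So $\ft_0\cap\FC(\fg^0)$ is central in $\fg$, and hence contained in $\ft$. The same holds for $\DC$. Condition 3 now gives
$$\ft_0\cap\FC^k(\fg^0)=\ft_0\cap\DC^k(\fg^0)\qquad\mbox{for all }k\geq1.$$
A basis of $\ft_0$ adapted to this filtration extends to a Jordan basis of $\DC|_{\fg^0}$, and also to one of $\FC|_{\fg^0}$. These nilpotent maps are similar. So there is $A\in\mathrm{GL}(\fg^0)$ with
$$A|_{\ft_0}=I\qquad\mbox{and}\qquad A\DC=\FC A\;\mbox{ on }\fg^0.$$
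The maps fixing $\ft_0$ pointwise form a real algebraic group, whose orbits are locally closed. We can therefore take $A$ near $I$.

By Proposition \ref{structure}, the components of $G^0$ have representatives $x_i$ fixed by both flows. The map $x_i\exp Y\mapsto x_i\exp(AY)$ is well defined, conjugates the flows on $G^0$, and is isotopic to the identity. By Theorem \ref{reduction}, $\XC$ and $\YC$ are conjugate.\hspace*{\fill}$\Box$

\begin{corollary}
Let $G$ be connected and semisimple. Structurally stable linear vector fields exist on $G$ if and only if $\fg$ is quasi-split, and any two of them are conjugate. They are dense in $\LC(G)$ if and only if $\fg$ admits the structure of a complex Lie algebra.
\end{corollary}

\begin{proof}
If $\XC$ is structurally stable, then $\fg^0=\fl$ is nilpotent, so $H$ is regular. Conversely, if $H$ is regular, $\fg^0$ is a Cartan subalgebra on which $\DC$ vanishes, and the conditions of Theorem \ref{D} hold. Regular hyperbolic elements exist exactly when $\fg$ is quasi-split. Their centralizers are the maximally split Cartan subalgebras, which are all conjugate. So any two structurally stable fields are conjugate by Theorem \ref{A}.

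If $\fg$ is complex, no root takes an imaginary value at a generic element, so stability is dense. Otherwise $\fg$ has an ideal whose complexification is simple. For a maximally compact Cartan subalgebra of this ideal, the Cartan involution preserves a positive system. It then fixes the highest root, which is therefore imaginary. Extend this subalgebra to a Cartan subalgebra of $\fg$. The conjugates of its regular elements form a nonempty open set on which condition 1 fails.
\end{proof}

\end{document}
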